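\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\var}{\operatorname{var}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Birkhoff means from the density of orbits]{Convergence rates for Birkhoff means on the torus from the density of orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the estimates of Klein, Liu and Melo for Birkhoff means of H\"older observables over Diophantine torus translations. By the cocycle identity, the oscillation of a Birkhoff sum is at most that of a sum of no more than half the length, plus an error determined by the density of an orbit segment. On the circle, the only other ingredient is Dirichlet's approximation theorem. The same argument gives the optimal exponent in higher dimensions. We also prove their estimate for the affine skew product, with a larger exponent and without Weyl's inequality.
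\end{abstract}

\maketitle

\section{Introduction and statements}\label{intro}

Let $\T^d=(\R/\Z)^d$ carry the Haar measure and the distance $\abs{x-y}$ induced by the maximum norm. For a map $T\colon\T^d\to\T^d$ and a continuous observable $\phi\colon\T^d\to\R$, put
$$\phi^{(N)}:=\sum_{j=0}^{N-1}\phi\circ T^j,\qquad
\rho_N=\rho_N(\phi):=\norm{\frac1N\,\phi^{(N)}-\int_{\T^d}\phi}_\infty .$$
If the Haar measure is the only invariant probability measure of a continuous map $T$, then $\rho_N\to0$. Klein, Liu and Melo~\cite{KLM} estimated the speed of this convergence for the \emph{translation} $T_\om x=x+\om$ and for the \emph{affine skew product}
$$S_\om(x_1,\dots,x_d)=(x_1+x_2,\dots,x_{d-1}+x_d,\,x_d+\om).$$
The purpose of this note is to simplify the proofs of their estimates.

Throughout, $0<\alpha\le1$, and $C^\alpha(\T^d)$ is the space of observables for which
$$[\phi]_\alpha:=\sup_{x\ne y}\frac{\abs{\phi(x)-\phi(y)}}{\abs{x-y}^\alpha}<\infty .$$
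We write $\norm{t}=\dist(t,\Z)$ for real $t$. The constant implied by $\lesssim$ is universal, except for its dependence on the subscripts shown.

\medskip

We start with the circle, and with frequencies satisfying the Diophantine condition
\begin{equation}\label{sDC}
\norm{k\om}\ge\frac{\ga}{\abs k\log^2(\abs k+1)}\qquad\text{for all }k\in\Z\setminus\{0\},
\end{equation}
where $\ga>0$. The case $k=1$ forces $\ga<1/4$.

\begin{theorem}\label{thm1}
Let $\phi\in C^\alpha(\T)$ and let $\om$ satisfy~\eqref{sDC}. Then over $T_\om$, for all $N\ge1$,
\begin{equation}\label{eq thm1}
\rho_N\le 2\,[\phi]_\alpha\left(\frac{3\log^2(N+1)}{\ga N}\right)^{\alpha}\log_2^\alpha(2N).
\end{equation}
If $\alpha<1$, the factor $\log_2^\alpha(2N)$ may be replaced by $1/(1-\alpha)$.
\end{theorem}

Since $\ga^{-\alpha}\le\frac1\ga\log\frac1\ga$, this contains the main estimate of Klein, Liu and Melo~\cite[Theorem 1]{KLM}:
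$$\rho_N\lesssim\Big(\frac1\ga\log\frac1\ga\Big)\,[\phi]_\alpha\,\frac{\log^{3\alpha}N}{N^\alpha}\qquad(N\ge2).$$

There are two established ways to prove such a bound. The classical one uses the Denjoy--Koksma inequality~\cite[Chapter VI.3]{Herman} to treat sums whose length is the denominator of a convergent of $\om$. It then cuts a general sum into such blocks by the Ostrowski expansion, and bounds the digits by the partial quotients; see~\cite[Proposition 4.2.8]{QQ}. The proof in~\cite{KLM} combines Jackson's approximation theorem, the decay of Fourier coefficients, and estimates of sums of small divisors, again organized by the continued fraction of $\om$.

Our proof uses none of these tools. It rests on the identity
\begin{equation}\label{swap}
\phi^{(n)}(x+k\om)-\phi^{(n)}(x)=\phi^{(k)}(x+n\om)-\phi^{(k)}(x),
\end{equation}
obtained by splitting $\phi^{(n+k)}(x)$ either after $k$ terms or after $n$ terms. We choose $k\le n/2$ so that translation by $k\om$ takes a minimum point of $\phi^{(n)}$ close to a maximum point. The left side is then nearly the oscillation of $\phi^{(n)}$, and the right side is at most the oscillation of the shorter sum $\phi^{(k)}$. Hence no equidistribution estimate is needed as input, even along a subsequence of times. It is enough to know how \emph{dense} the orbit segments are. The identity~\eqref{swap} is standard, but I have not found this use of it in the literature.

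For $\alpha<1$, the bound of order $N^{-\alpha}\log^{2\alpha}N$ matches the examples at the end of~\cite[Section 2]{KLM}. The general lower bound of that paper also has a short proof, which needs no assumption on the frequency.

\begin{theorem}\label{thm2}
Let $0<\alpha<1$, let $\om\in\T$ and let $\mathcal N$ be an infinite set of positive integers. There is $\phi\in C^\alpha(\T)$ such that, over $T_\om$,
$$\abs{\frac1N\,\phi^{(N)}(0)-\int_\T\phi}\ge\frac1{8N^\alpha}\qquad\text{for infinitely many }N\in\mathcal N .$$
\end{theorem}

Taking for $\mathcal N$ the denominators of the convergents of $\om$ gives~\cite[Theorem 2]{KLM} for $\alpha<1$. The arXiv version of that theorem also allows $\alpha=1$, but this case must be excluded; see Remark~\ref{endpoint}.

\medskip

In higher dimensions the Denjoy--Koksma inequality has no analogue~\cite[Appendice 1]{Yoccoz}, whereas the argument based on~\eqref{swap} needs no change. Here we assume that, for some $\ga>0$ and $A>d$,
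\begin{equation}\label{DC}
\norm{k\cdot\om}\ge\ga\abs k^{-A}\qquad\text{for all }k\in\Z^d\setminus\{0\},
\end{equation}
where $\abs k=\max_i\abs{k_i}$.

\begin{theorem}\label{thm3}
Let $\phi\in C^\alpha(\T^d)$ and let $\om\in\T^d$ satisfy~\eqref{DC}. Then over $T_\om$, for all $N\ge1$,
\begin{equation}\label{eq thm3}
\rho_N\le\frac{2(d+1)^3}{1-\alpha/A}\,[\phi]_\alpha\,(\ga N)^{-\alpha/A}.
\end{equation}
Moreover, $\rho_N\lesssim\ga^{-1}[\phi]_\alpha\,N^{-\alpha/(A+d)}$.
\end{theorem}

The last assertion is~\cite[Theorem 3]{KLM}. The optimal exponent $\alpha/A$ is due to Tu, Zhang and Zhu~\cite{TZZ}, who use a Littlewood--Paley decomposition and a count of small divisors. For badly approximable vectors and $d\ge2$, the rate $N^{-\alpha/d}$ already follows from a Wasserstein estimate of Brown and Steinerberger~\cite[Theorem 5]{BS}. That estimate was extended by Borda and Giannoni~\cite{BG}, who also use the density of orbit segments, together with a Fourier smoothing inequality. Thus what is new in Theorems~\ref{thm1} and~\ref{thm3} is the proof.

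The skew product is not an isometry, and for it we keep the Fourier scheme of~\cite{KLM}. We sum the Fourier coefficients with Parseval's identity. The resulting gain allows us to replace Weyl's inequality by a weaker bound, whose short proof needs neither the divisor bound nor rational approximations.

\begin{theorem}\label{thm4}
Let $d\ge2$, let $\phi\in C^\alpha(\T^d)$ and let $\om\in\T$ satisfy~\eqref{sDC}. Put $D=1+d(2^{d-1}-1)$. Then over $S_\om$, for all $N\ge1$,
$$\rho_N\lesssim_d[\phi]_\alpha\left(\frac{\log^3(N+1)}{\ga N}\right)^{\alpha/D}\log(2N).$$
\end{theorem}

This contains~\cite[Theorem 4]{KLM}, where the exponent is $\alpha/(D+d)-o(1)$.

\medskip

Theorems~\ref{thm1} and~\ref{thm2} are proved in Section~\ref{dim one}, Theorem~\ref{thm3} in Section~\ref{dim d} and Theorem~\ref{thm4} in Section~\ref{skew}.

\section{The basic case: the one dimensional torus translation}\label{dim one}

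\subsection*{From density to a rate of convergence}
This step is the same in every dimension. For $\om\in\T^d$ and real $t\ge0$, let
$$r(t):=\max_{y\in\T^d}\ \min_{k\in\Z,\ 0\le k\le t}\abs{y-k\om}$$
be the covering radius of the orbit up to time $t$.

\begin{proposition}\label{halving}
Suppose that $\phi$ is continuous and $\abs{\phi(x)-\phi(y)}\le w(\abs{x-y})$ for all $x,y\in\T^d$, with $w$ nondecreasing. Then over $T_\om$, for all $N\ge1$,
$$\rho_N\le\sum_{0\le j\le\log_2N}2^{-j}\,w\big(r(2^{-j-1}N)\big).$$
\end{proposition}

\begin{proof}
Let $M(t)$ be the largest of the oscillations $\max\phi^{(n)}-\min\phi^{(n)}$ with $0\le n\le t$. Since $\phi^{(0)}=0$, we have $M(t)=0$ for $t<1$.

Choose $n\le t$ and $x,y$ with $M(t)=\phi^{(n)}(y)-\phi^{(n)}(x)$. Then choose $0\le k\le t/2$ with $\abs{y-x-k\om}\le r(t/2)$. By~\eqref{swap},
\begin{align*}
M(t)&=\big[\phi^{(n)}(y)-\phi^{(n)}(x+k\om)\big]+\big[\phi^{(k)}(x+n\om)-\phi^{(k)}(x)\big]\\
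&\le t\,w\big(r(t/2)\big)+M(t/2),
\end{align*}
where the first bracket is estimated term by term. Add these inequalities for $t=2^{-j}N$, $0\le j\le\log_2N$. Finally, $N\rho_N\le M(N)$, because the mean $N\int\phi$ of $\phi^{(N)}$ lies between its minimum and its maximum.
\end{proof}

\subsection*{The density of an orbit segment}

\begin{lemma}\label{dense1}
If $\om\in\T$ satisfies~\eqref{sDC}, then $r(t/2)\le\dfrac{3\log^2(t+1)}{\ga t}$ for all $t\ge1$.
\end{lemma}

\begin{proof}
Let $Q=\lfloor t/2\rfloor+1$, so that $t/2<Q\le t$. Dirichlet's theorem gives coprime integers $p,q$ with $1\le q\le Q$ and $\abs{q\om-p}\le1/Q$. For $0\le k<q$ the point $k\om$ is within $1/q$ of $kp/q$, and the latter points run through all multiples of $1/q$ in $\T$. Hence $r(t/2)\le3/(2q)$. By~\eqref{sDC}, we have $1/q\le\log^2(q+1)/(\ga Q)\le2\log^2(t+1)/(\ga t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
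Put $h=3\log^2(N+1)/(\ga N)$ and $J=\lfloor\log_2(2N)\rfloor$. Lemma~\ref{dense1} gives $r(2^{-j-1}N)\le2^jh$ for $0\le j<J$. So by Proposition~\ref{halving},
$$\rho_N\le[\phi]_\alpha\,h^\alpha\sum_{0\le j<J}2^{-j(1-\alpha)} .$$
By H\"older's inequality the sum is at most $2^{1-\alpha}J^\alpha$. If $\alpha<1$, it is also at most $1/(1-2^{\alpha-1})\le2/(1-\alpha)$.
\end{proof}

\begin{remark}
Suppose that $\phi$ has an increasing, subadditive modulus of continuity $w$. Then $w(2^jh)\le(1+2^j/J)\,w(Jh)$, so the same proof gives
$$\rho_N\le3\,w(Jh)\lesssim w\Big(\frac{\log^3(N+1)}{\ga N}\Big).$$
The corresponding bound in~\cite[Section 2]{KLM} has a fourth power of the logarithm.
\end{remark}

\subsection*{The lower bound}
We use functions that vanish at all the sampled points, a device from numerical integration going back to Bakhvalov~\cite{Bakhvalov}, and combine them by the usual gliding hump argument.

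\begin{proof}[Proof of Theorem~\ref{thm2}]
Write $E_N(\psi)=\int\psi-\frac1N\psi^{(N)}(0)$, let $O_N=\{k\om:0\le k<N\}$, and put
$$\psi_N(x)=N^{1-\alpha}\min\{\dist(x,O_N),\,1/N\}.$$
This function vanishes on $O_N$, and the $s$-neighborhood of $O_N$ has measure at most $2Ns$. Hence
$$E_N(\psi_N)\ge N^{1-\alpha}\int_0^{1/(2N)}(1-2Ns)\,ds=\tfrac14N^{-\alpha}.$$
Choose $N_1,N_2,\dots$ in $\mathcal N$ with $N_{j+1}^\alpha\ge9N_j^\alpha$. Then choose signs $\epsilon_j=\pm1$ successively so that $\big|E_{N_j}\big(\sum_{i\le j}\epsilon_i\psi_{N_i}\big)\big|\ge\frac14N_j^{-\alpha}$, and set $\phi=\sum_i\epsilon_i\psi_{N_i}$. Since $0\le\psi_N\le N^{-\alpha}$,
$$\abs{E_{N_j}(\phi)}\ge\tfrac14N_j^{-\alpha}-\sum_{i>j}N_i^{-\alpha}\ge\tfrac18N_j^{-\alpha}.$$
Finally, if $\abs{x-y}=h>0$, then
$$\abs{\phi(x)-\phi(y)}\le\sum_{N_i\le1/h}N_i^{1-\alpha}h+\sum_{N_i>1/h}N_i^{-\alpha}\lesssim_\alpha h^\alpha,$$
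because for $0<\alpha<1$ both sums are dominated by geometric series.
\end{proof}

\begin{remark}\label{endpoint}
Let $\phi$ be Lipschitz, let $\om$ be irrational, and let $q$ run through the denominators of its convergents. A well known argument shows that $q\rho_q(\phi)\to0$, so Theorem~\ref{thm2} fails for $\alpha=1$. Indeed, approximating $\phi'$ in $L^1$ gives a trigonometric polynomial $P$ with $\var(\phi-P)<\varepsilon$. The Denjoy--Koksma inequality states that $q\rho_q(\phi-P)\le\var(\phi-P)$. Also, $P-\int P=g\circ T_\om-g$ for a trigonometric polynomial $g$, so $q\rho_q(P)=\norm{g(\cdot+q\om)-g}_\infty\to0$.
\end{remark}

\section{The higher dimensional torus translation}\label{dim d}

Only Lemma~\ref{dense1} has to be replaced. What we need is a quantitative form of Kronecker's theorem, which is classical; see~\cite[Chapter V]{Cassels}, and~\cite{BBB,Bounemoura} for flows. We deduce it from a transference bound of Lagarias, Lenstra and Schnorr~\cite{LLS}, whose proof we recall. In the next lemma lengths are Euclidean, and $\Lambda^*=\{u:u\cdot v\in\Z\text{ for all }v\in\Lambda\}$ is the dual lattice.

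\begin{lemma}\label{lattice}
Let $\Lambda\subset\R^m$ be a lattice of full rank. If every nonzero vector of $\Lambda^*$ has length at least $1$, then every point of $\R^m$ is within $\frac12m^{3/2}$ of $\Lambda$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. By Minkowski's convex body theorem, a lattice of covolume $V$ has a nonzero vector of length at most $\sqrt m\,V^{1/m}$. The covolumes of $\Lambda$ and $\Lambda^*$ are reciprocal, so $\Lambda$ has a nonzero vector $v$ of length at most $m$.

The orthogonal projection of $\Lambda$ to $v^\perp$ is a lattice with dual $\Lambda^*\cap v^\perp$. Given $y\in\R^m$, the induction hypothesis therefore provides $\lambda\in\Lambda$ such that the component of $y-\lambda$ in $v^\perp$ has length at most $\frac12(m-1)^{3/2}$. After adding an integer multiple of $v$ to $\lambda$, the component along $v$ has length at most $m/2$. It remains to note that $(m-1)^3+m^2\le m^3$.
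\end{proof}

\begin{lemma}\label{densed}
If $\om\in\T^d$ satisfies~\eqref{DC}, then $r(t/2)\le(d+1)^3(\ga t)^{-1/A}$ for all $t>0$.
\end{lemma}

\begin{proof}
Put $c=(d+1)^{3/2}$, $K=t/(2c)$ and $R=(\ga K)^{1/A}$. Since $c/(2R)\le c^2(\ga t)^{-1/A}$, it suffices to show that $r(t/2)\le c/(2R)$. This is trivial if $R\le1$. Otherwise $K>1$, because $\ga\le1/2$. Lift $\om$ to $\R^d$ and consider the dual lattices
\begin{align*}
\Lambda&=\{(j/K,\ R(j\om-p)) : j\in\Z,\ p\in\Z^d\},\\
\Lambda^*&=\{(K(l-k\cdot\om),\ k/R) : l\in\Z,\ k\in\Z^d\}.
\end{align*}
Every nonzero vector of $\Lambda^*$ has length at least $1$. This is clear if $k=0$ or $\abs k\ge R$, and in the remaining case $K\norm{k\cdot\om}\ge K\ga R^{-A}=1$. Given $y\in\R^d$, apply Lemma~\ref{lattice} to the point $(c/2,Ry)$. We get $j$ and $p$ with $0\le j\le cK=t/2$ and $\abs{j\om-p-y}\le c/(2R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
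Proposition~\ref{halving} and Lemma~\ref{densed} give
$$\rho_N\le(d+1)^3\,[\phi]_\alpha\,(\ga N)^{-\alpha/A}\sum_{j\ge0}2^{-j(1-\alpha/A)},$$
which implies~\eqref{eq thm3}.

For the last assertion, note that two of the $2^d$ points $k\cdot\om\in\T$ with $k\in\{0,1\}^d$ are within $2^{-d}$ of each other. Hence $\ga\le2^{-d}$. Condition~\eqref{DC} remains true with $A+d$ in place of $A$, and $\alpha/(A+d)\le1/2$. Thus~\eqref{eq thm3} gives
$$\rho_N\le4(d+1)^3\ga^{-1/2}\,[\phi]_\alpha\,N^{-\alpha/(A+d)},$$
and $(d+1)^3\ga^{-1/2}\le(d+1)^32^{-d/2}\ga^{-1}\lesssim\ga^{-1}$.
\end{proof}

\section{The affine skew product}\label{skew}

Fix $N\ge1$ and $\om$ satisfying~\eqref{sDC}. Put $L=\ga^{-1}\log^3(N+1)\ge1$ and $e(t)=e^{2\pi it}$. For an integer $s\ge1$ and a real number $\theta$, let
$$W_s(\theta):=\sup_{I,P}\ \frac1N\Big|\sum_{j\in I}e(P(j))\Big|,$$
where $I$ runs over intervals of at most $N$ integers and $P$ over real polynomials of the form $P(j)=\theta j^s/s!+(\text{terms of lower degree})$.

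\begin{lemma}\label{sums}
Let $m\in\Z\setminus\{0\}$ and $u=\abs mL/N$. Then $W_1(m\om)\lesssim u$, and
$$W_s(m\om)\lesssim_s u^{1/(2^s-2)}\qquad\text{for all }s\ge2 .$$
\end{lemma}

\begin{proof}
We use van der Corput's differencing (see~\cite[Chapter 1, \S3]{KN}). Let $s\ge2$, let $1\le H\le N$ be an integer, and put $z_j=e(P(j))$ for $j\in I$ and $z_j=0$ otherwise. In the identity $H\sum_jz_j=\sum_j\sum_{0\le h<H}z_{j+h}$, at most $2N$ values of $j$ contribute to the right side. Apply the Cauchy--Schwarz inequality and expand the square. Since $P(j+h)-P(j)$ has top term $h\theta j^{s-1}/(s-1)!$, we obtain
\begin{equation}\label{vdc}
W_s(\theta)^2\le\frac2H+\frac4H\sum_{1\le h<H}W_{s-1}(h\theta).
\end{equation}

As $W_s\le1$, we may assume that $u<1$. Then $\abs m<N$, and in any case $u\ge1/N$. Summing a geometric progression gives $W_1(\theta)\le1/(2N\norm\theta)$, so $W_1(m\om)\lesssim u$ by~\eqref{sDC}.

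For $s=2$, condition~\eqref{sDC} shows that the points $hm\om$, $0\le h<N$, are at mutual distance at least $\eta=\ga/(4N\abs m\log^2(N+1))$. Taking $H=N$ in~\eqref{vdc}, we get
$$W_2(m\om)^2\lesssim\frac1N+\frac1{N^2}\sum_{1\le h<N}\frac1{\norm{hm\om}}
\le\frac1N+\frac2{N^2}\sum_{1\le i<N}\frac1{i\eta}\lesssim u .$$

For $s\ge3$, put $a=2^{s-1}-2$ and $H=\lceil u^{-1/(a+1)}\rceil\le N$. By~\eqref{vdc} and induction on $s$,
$$W_s(m\om)^2\lesssim_s H^{-1}+(Hu)^{1/a}\lesssim u^{1/(a+1)} .$$
Since $2(a+1)=2^s-2$, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
We may assume that $[\phi]_\alpha=1$. Then $\rho_N\le1$, so we may also assume that $N\ge L$. Let $n=\lfloor(N/L)^{1/D}\rfloor$, so that $1\le n\le N$.

By induction on $j$, the $i$-th coordinate of $S_\om^jx$ is
$$\sum_{l=0}^{d-i}\binom jl x_{i+l}+\binom j{d-i+1}\om .$$
Let $k\in\Z^d$ with $0<\abs k\le n$, let $k_i$ be its first nonzero coordinate, and put $s=d-i+1$. Then $k\cdot S_\om^jx$ is a polynomial in $j$ with top term $k_i\om j^s/s!$. Since $nL/N\le n^{1-D}\le1$, Lemma~\ref{sums} gives
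\begin{equation}\label{modes}
\frac1N\Big|\sum_{j=0}^{N-1}e(k\cdot S_\om^jx)\Big|\lesssim_d n^{(1-D)/(2^d-2)}=n^{-d/2}.
\end{equation}

We sum the Fourier coefficients as in the proof of Bernstein's theorem on absolute convergence~\cite[Section I.6]{Katznelson}. A shift by $1/(2n)$ in the $i$-th variable changes $\phi$ by at most $n^{-\alpha}$, and $\abs{e(k_i/(2n))-1}\ge\abs{k_i}/n$ whenever $\abs{k_i}\le n$. Applying Parseval's identity to these differences and summing over $i$, we get $\sum_{\abs k\le n}\abs k^2|\widehat\phi(k)|^2\le d\,n^{2-2\alpha}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{coefs}
\sum_{0<\abs k\le n}|\widehat\phi(k)|\lesssim_d n^{1-\alpha}\Big(\sum_{0<\abs k\le n}\abs k^{-2}\Big)^{1/2}\lesssim_d n^{d/2-\alpha}\log^{1/2}(2n).
\end{equation}

Let $\phi_n$ be obtained by convolving $\phi$ in each variable with the Fej\'er kernel $F_n(y)=\sin^2(\pi ny)/(n\sin^2\pi y)$. This kernel is a probability density on $\T$ bounded by $\min\{n,\,n^{-1}\abs y^{-2}\}$, so $\int\abs yF_n(y)\,dy\lesssim\log(2n)/n$. Jensen's inequality then gives
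$$\norm{\phi-\phi_n}_\infty\lesssim_d\big(\log(2n)/n\big)^\alpha .$$
The Fourier coefficients of $\phi_n$ vanish for $\abs k>n$ and are bounded in modulus by those of $\phi$. Therefore~\eqref{modes} and~\eqref{coefs} yield
$$\rho_N(\phi)\le2\norm{\phi-\phi_n}_\infty+\rho_N(\phi_n)\lesssim_d n^{-\alpha}\log(2n).$$
The theorem follows, because $\frac12(N/L)^{1/D}\le n\le N$.
\end{proof}

\begin{remark}
We do not claim that the exponent in Theorem~\ref{thm4} is the best available. Stronger bounds for exponential sums can be inserted in~\eqref{modes}; Lemma~\ref{sums} was chosen for its short proof. In another direction, the proof of Proposition~\ref{halving} applies without change to translations of any compact abelian group with an invariant metric.
\end{remark}

\end{document}
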